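\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\newtheorem{corollary}[thm]{COROLLARY}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\title[Controllability of the 2-D Vlasov-Stokes system]{Exact controllability of the 2-D Vlasov-Stokes system: a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

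\begin{document}

\begin{abstract}
We revisit the exact controllability of the Vlasov-Stokes system on the two-dimensional torus by a source localised in an open set $\omega$. A theorem of I.~Moyano asserts that small data can be controlled from every $\omega$. We show that this is false as stated: it fails as soon as some straight line avoids $\overline\omega$. We then give a short proof of a corrected theorem, which needs no smallness assumption. It yields the whole original conclusion when every straight line meets $\omega$, and for arbitrary $\omega$ it covers all data with bounded velocities. The proof uses one explicit reference field, a convexity inequality and Schauder's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^2:=\R^2/\Z^2$, let $T>0$ and let $\omega\subset\T^2$ be open and nonempty. With friction coefficient equal to one, the controlled Vlasov-Stokes system on $Q_T:=[0,T]\times\T^2\times\R^2$ is
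\begin{equation}\label{eq:VS}
\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf+\div_v[(U-v)f]=1_\omega(x)G,\\[2pt]
-\Delta U+\nabla p=j_f:=\int_{\R^2}vf\ud v,\\[2pt]
\div U=0,\qquad \int_{\T^2}U\ud x=0,\\[2pt]
f|_{t=0}=f_0.
\end{array}\right.
\end{equation}
Here $f(t,x,v)$ describes a spray, $U(t,x)$ is the velocity of the viscous fluid carrying it, and $G$ is the control. As in \cite{M}, no sign is imposed on $f$, and the control must leave the total mass unchanged.

\subsection{Main results}

Fix $\gamma>2$ and write $\jap v:=(1+|v|^2)^{1/2}$. We consider data $f_0,f_1\in\C^1(\T^2\times\R^2)$ such that, for $i=0,1$,
\begin{gather}
\sup\big(\jap v^{\gamma+2}|f_i|+\jap v^{\gamma+1}|\nabla_{x,v}f_i|\big)<\infty,\label{eq:decay}\\
\iint vf_i\ud x\ud v=0,\qquad \iint f_0\ud x\ud v=\iint f_1\ud x\ud v=:m_0,\label{eq:moments}
\end{gather}
and solutions in the class of \cite[Section 4.3]{M}, namely
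\begin{equation}\label{eq:class}
f\in\C^1(Q_T),\qquad \sup\,\jap v^{\gamma+1}\big(|f|+|\nabla_{x,v}f|\big)<\infty.
\end{equation}
For such solutions $j_f$ is continuous, so $U\in\C^0([0,T];\C^1(\T^2))$ by Appendix~\ref{app:Stokes}.

Theorem 1.1 of \cite{M} makes the following claim. For every $\omega$ there is $\epsilon>0$ such that, if \eqref{eq:decay} and \eqref{eq:moments} hold and
\begin{equation}\label{eq:small}
\|f_i\|_{\C^1}+\|(1+|v|)^{\gamma+2}f_i\|_{\C^0}\le\epsilon,\qquad i=0,1,
\end{equation}
then for some $G\in\C^0(Q_T)$ system \eqref{eq:VS} has a unique solution, and $f|_{t=T}=f_1$.

\emph{This claim cannot be proved in that generality, because it is false.} By a \emph{line} we mean a set $x+\R\xi\subset\T^2$ with $\xi\in\Sph^1$.

\begin{thm}\label{thm:no}
Assume that some line does not meet $\overline\omega$. Let $\varepsilon>0$ and
\[
f_0=f_1=\varepsilon e^{-|v|^2}.
\]
Whatever the control $G$, system \eqref{eq:VS} has no solution with $f\in\C^1(Q_T)$, $U\in L^1(0,T;\C^0(\T^2))$ and $f|_{t=T}=f_1$.
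\end{thm}

These data satisfy \eqref{eq:decay} and \eqref{eq:moments}, and also \eqref{eq:small} when $\varepsilon$ is small. The obstruction comes from very fast particles that travel along a line missing $\omega$. We shall see that exact controllability holds once such particles are excluded. Set
\[
\mathcal G:=\{(x,\xi)\in\T^2\times\Sph^1;\ (x+\R\xi)\cap\omega\ne\emptyset\},
\]
and consider the following hypothesis.
\begin{itemize}
\item[(H)] There are $R_0>0$ and a compact set $K\subset\mathcal G$ such that $f_0$ and $f_1$ vanish at every $(x,v)$ with $|v|\ge R_0$ and $(x,v/|v|)\notin K$.
\end{itemize}

\begin{thm}\label{thm:yes}
Let $T>0$, $\gamma>2$, and let $\omega$ be any nonempty open subset of $\T^2$. Let $f_0,f_1$ satisfy \eqref{eq:decay}, \eqref{eq:moments} and {\rm(H)}. Then there is $G\in\C^0(Q_T)$, vanishing for $x\notin\omega$ and with $\iint G(t)\ud x\ud v=0$ for all $t$, such that \eqref{eq:VS} has a unique solution in the class \eqref{eq:class}, and this solution satisfies $f|_{t=T}=f_1$.
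\end{thm}

The choices $K=\T^2\times\Sph^1$ and $K=\emptyset$ give the two main cases.

\begin{corollary}\label{cor}
The conclusion of \cite[Theorem 1.1]{M} holds without the smallness condition \eqref{eq:small} in each of the following situations:
\begin{enumerate}
\item every line meets $\omega$, and the data satisfy \eqref{eq:decay} and \eqref{eq:moments};
\item $\omega$ is arbitrary, and the data are $\C^1$, compactly supported and satisfy \eqref{eq:moments}.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:limit}
Theorem \ref{thm:no} and Corollary \ref{cor} decide the claim of \cite{M} for every $\omega$, except in the limiting case where all lines meet $\overline\omega$ but some line misses $\omega$. For a disc of radius $r$, the claim is false if $r<1/2$ and true if $r>1/2$. It is also true for any neighbourhood of the union of a horizontal and a vertical line.
\end{remark}

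\subsection{Previous work}

\subsubsection{The controllability of kinetic equations}
O.~Glass \cite{Glass} controlled the Vlasov-Poisson system by combining J.-M.~Coron's return method \cite{Coron} with a fixed point in which particles are absorbed as they enter $\omega$. This scheme was developed by O.~Glass and D.~Han-Kwan for external fields \cite{GHK1} and for the Vlasov-Maxwell system \cite{GHK2}. Those papers use geometric conditions modelled on that of C.~Bardos, G.~Lebeau and J.~Rauch \cite{BLR}, to which the assumption of Corollary \ref{cor}(1) corresponds.

\subsubsection{The Vlasov-Stokes system}
For the model we refer to \cite{JP,Hamdache}. The work closest to ours is \cite{M}, where I.~Moyano adapts Glass's scheme to \eqref{eq:VS}; we follow the numbering of its arXiv version. We know of no other proof or correction of its main theorem. The Vlasov-Navier-Stokes system is treated in \cite{M2}.

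\subsection{Strategy of the proof}

\subsubsection{Obstructions to controllability}
A divergence-free field with zero mean has a periodic stream function. Its flux through every closed line is therefore zero. A fast particle moving along such a line feels only the average of the transverse force, so it is not deflected. This is the reason for Theorem \ref{thm:no}.

The same observation locates the error in \cite{M}. Proposition A.2 there provides a periodic function $\theta^i$ whose gradient is close to a rational unit vector $e_i$ outside a strip parallel to $e_i$. No such function exists, since $e_i\cdot\nabla\theta^i$ has mean zero on each closed line of direction $e_i$. The treatment of large velocities in \cite[Proposition 3.1]{M} depends on this statement. The Vlasov-Poisson system is not affected: its force is a gradient, and it is the tangential component that averages to zero.

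\subsubsection{The return method}
A source in $\omega$ can give the current $j_f$ any value there. It can thus add to the fluid velocity a field $a(t)W(x)$, provided that $W$ is divergence free, has zero mean and is harmonic outside $\omega$. We keep the following ideas from \cite{Glass,M}: this way of acting on the field, absorption in $\omega$, time reversal, and the uniqueness argument, which goes back to \cite{UO}. Harmonic functions without critical points are a classical tool of the return method \cite{CoronEuler,Glass}, and so is the use of short times for large data.

\subsubsection{Strategy of the proof of Theorem \ref{thm:yes}}
The proof has two steps.
\begin{description}
\item[Step 1] We take $W$ equal to a nonvanishing gradient outside a small ball, and we let $a(t)$ grow like $(\tau-t)^{-2}$. Along a slow characteristic that avoided the ball, the potential would then tend to infinity. Hence these characteristics enter the ball. No harmonic approximation or classification of directions is needed.
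\item[Step 2] We multiply the transported density by a smooth cut-off of the distance travelled inside $\omega$. This keeps it of class $\C^1$, so extension operators and H\"older estimates are unnecessary. The field created by the particles is $O((\tau-t)^{-3/2})$. It is negligible compared with $aW$, which is why the data may be large.
\end{description}
The target $f_1$ is reached backwards in time. We therefore work with a sign $\sigma=\pm1$ and the equations
\begin{equation}\label{eq:sigma}
\begin{gathered}
\Lop_Uf:=\partial_tf+v\cdot\nabla_xf+\div_v[(U-\sigma v)f]=1_\omega G,\\
-\Delta U+\nabla p=\sigma j_f,\qquad \div U=0,\qquad \int_{\T^2} U\ud x=0.
\end{gathered}
\end{equation}

\subsubsection{Notation}
We write $z=(x,v)$, $\xi^\perp=(-\xi_2,\xi_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We fix once and for all $\mu\in\C^\infty_c(\omega)$ with $\int\mu=1$, and we put $\mathcal M(v):=(2\pi)^{-1}e^{-|v|^2/2}$. Finally, $\St j$ denotes the divergence-free, mean-zero solution $u$ of
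\[
-\Delta u+\nabla p=j-\mu\int_{\T^2}j\ud x.
\]
By Appendix \ref{app:Stokes},
\begin{equation}\label{eq:S}
\|\St j\|_{L^\infty}\le C\|j\|_{L^{4/3}},\qquad \|\St j\|_{\C^1}\le C\|j\|_{L^\infty}.
\end{equation}

\subsubsection{Structure of the article}
Section \ref{sec:char} deals with characteristics and proves Theorem \ref{thm:no}. Sections \ref{sec:ref} and \ref{sec:fix} carry out the two steps above, and Section \ref{sec:end} completes the proof of Theorem \ref{thm:yes}. Section \ref{sec:concl} lists what remains open. The appendices contain the construction of $W$ and the Stokes estimates.

\section{Some remarks on the characteristic equations}\label{sec:char}

The characteristic $(X,V)(t)$ issued from $z=(x,v)$ solves $\dot X=V$, $\dot V=U(t,X)-\sigma V$. Hence
\begin{equation}\label{eq:V}
V(t)=e^{-\sigma t}v+\int_0^te^{-\sigma(t-s)}U(s,X(s))\ud s,
\end{equation}
and, for $f$ of class $\C^1$,
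\begin{equation}\label{eq:along}
\frac{\mathrm d}{\mathrm dt}\big[e^{-2\sigma t}f(t,X,V)\big]=e^{-2\sigma t}(\Lop_Uf)(t,X,V).
\end{equation}
Let $U\in\C^0([0,t_*];\C^1(\T^2))$. Then $\Phi_t:z\mapsto(X,V)(t)$ is a diffeomorphism of $\T^2\times\R^2$ with Jacobian $e^{-2\sigma t}$. Both $\Phi_t$ and $\Phi_t^{-1}$ are $\C^1$ in $(t,z)$ and depend continuously on $U$. Gronwall's lemma and \eqref{eq:V} give
\begin{equation}\label{eq:flow}
|D\Phi_t|+|D\Phi_t^{-1}|\le C,\qquad C^{-1}\jap v\le\jap{V(t)}\le C\jap v,
\end{equation}
where $C$ depends only on $t_*$ and on a bound for the norm of $U$.

If $U$ is only in $L^1(0,T;\C^0(\T^2))$, characteristics still exist by Carath\'eodory's theorem. The next lemma does not require them to be unique.

\begin{lemma}\label{lem:trap}
Let $\sigma=1$ and let $U\in L^1(0,T;\C^0(\T^2))$ be divergence free with zero mean in $x$. Fix $(x,\xi)\in\T^2\times\Sph^1$. For each $R>0$, let $(X_R,V_R)$ be a characteristic issued from $(x,R\xi)$. Then
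\[
\lim_{R\to\infty}\ \sup_{t\in[0,T]}\dist\big(X_R(t),x+\R\xi\big)=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $V_R(t)=e^{-t}(R\xi+b(t))$, where
\[
b(t):=\int_0^te^sU(s,X_R(s))\ud s
\]
is bounded independently of $R$. It suffices to show that $b\cdot\xi^\perp\to0$ uniformly in $t$.

Let $\delta>0$. Mollifying $U$ gives a smooth field, divergence free and with zero mean, within $\delta$ of $U$ in $L^1(0,T;\C^0)$. This field equals $\nabla^\perp\psi$ for some $\psi\in\C^\infty([0,T]\times\T^2)$. Evaluate $\psi$ and its derivatives at $(s,X_R(s))$. Since $\nabla^\perp\psi\cdot\xi^\perp=\nabla\psi\cdot\xi$ and
\[
\frac{\mathrm d\psi}{\mathrm ds}=\partial_t\psi+e^{-s}(R\xi+b)\cdot\nabla\psi,
\]
we have
\[
R\int_0^te^s\,\nabla^\perp\psi\cdot\xi^\perp\ud s=\int_0^te^{2s}\frac{\mathrm d\psi}{\mathrm ds}\ud s-\int_0^t\big(e^{2s}\partial_t\psi+e^sb\cdot\nabla\psi\big)\ud s.
\]
After an integration by parts in its first term, the right-hand side is bounded by a constant $C_\delta$ independent of $R$ and $t$. Thus $|b(t)\cdot\xi^\perp|\le e^T\delta+C_\delta/R$. Let $R\to\infty$, then $\delta\to0$.
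\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $x+\R\xi$ miss $\overline\omega$. This line is not dense, so it is closed and lies at positive distance from $\overline\omega$. Suppose that a solution exists. By Lemma \ref{lem:trap}, for $R$ large $X_R$ stays outside $\overline\omega$ on $[0,T]$. Then \eqref{eq:along} gives
\[
f(T,X_R(T),V_R(T))=e^{2T}f_0(x,R\xi).
\]
If $f|_{t=T}=f_1$, this means $|V_R(T)|^2=R^2-2T$. But \eqref{eq:V} gives $|V_R(T)|\le e^{-T}R+C$ with $C$ independent of $R$. These are incompatible for large $R$.
\end{proof}

\section{Construction of a reference trajectory}\label{sec:ref}

In this section and the next, $\sigma=\pm1$ is fixed and $f_0$ satisfies \eqref{eq:decay} and (H).

\subsection{Description of the reference field}

A line that meets $\omega$ does so in positive time. Indeed, by compactness of $\T^2$, the point $s\xi$ returns arbitrarily close to $0$ for arbitrarily large $s$. Since $K$ is compact, there are therefore a nonempty open set $\omega'\Subset\omega$ and $D>0$ such that
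\begin{equation}\label{eq:K}
\forall(x,\xi)\in K,\quad\exists s\in[0,D],\quad x+s\xi\in\omega'.
\end{equation}
Choose $\rho>0$ such that the $3\rho$-neighbourhood of $\omega'$ lies in $\omega$, and choose a small open ball $B\subset\omega'$. The following lemma is proved in Appendix \ref{app:hol}.

\begin{lemma}\label{lem:W}
There are $W\in\C^\infty(\T^2;\R^2)$, $\theta\in\C^\infty(\T^2;\R)$ and $c>0$ such that
\[
\div W=0,\qquad\int_{\T^2}W\ud x=0,\qquad\supp\Delta W\subset B,
\]
and $W\cdot\nabla\theta\ge c$ on $\T^2\setminus B$.
\end{lemma}

Multiplying $W$ and $c$ by the same small positive number, we may assume that
\begin{equation}\label{eq:Wsmall}
\|W\|_\infty\le1,\qquad 9\|D^2\theta\|_\infty\|W\|_\infty^2\le c/2.
\end{equation}
For $0<\tau\le1$ and $0\le t<\tau$, put
\[
\ell=\ell(t):=\tau-t,\qquad a(t):=\ell^{-2}-\tau^{-2}\ge0.
\]
We study the characteristics of the fields
\begin{equation}\label{eq:U}
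U=a(t)W(x)+u(t,x),\qquad\text{where }\ \|u(t)\|_\infty\le\ell^{-7/4}.
\end{equation}
Since $e^\tau\le3$ and $\ell\le1$, formula \eqref{eq:V} gives
\begin{equation}\label{eq:speed}
|V(t)|\le3|v|+3\|W\|_\infty\ell^{-1}+4\ell^{-3/4}\le3|v|+7\ell^{-1}.
\end{equation}

\begin{proposition}\label{prop:hit}
For every $\tau\in(0,1]$ there is $\eta\in(0,\tau/6)$ with the following property. If $u\in\C^0([0,\tau-\eta];\C^1(\T^2))$ satisfies \eqref{eq:U} and $f_0(z)\ne0$, then the characteristic issued from $z$ satisfies $\dist(X(t),\omega')\le\rho$ for some $t\le\tau-3\eta$.
\end{proposition}

The proof occupies the next two subsections. The constants in them may depend on $\tau$, but not on $u$, $z$ or $\eta$.

\subsection{Large velocities}

On $[0,\tau/2]$ we have $|U|\le8\tau^{-2}$. Integrating \eqref{eq:V} gives
\[
|X(t)-x-d(t)v|\le12\,t^2/\tau^2,\qquad\text{where }\ d(t):=\int_0^te^{-\sigma s}\ud s\ge t/3.
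\]
Fix $M\ge R_0$ so large that $t_M:=3D/M$ satisfies $t_M\le\tau/2$ and $12\,t_M^2/\tau^2\le\rho$.

Let $|v|\ge M$ and $f_0(x,v)\ne0$. By (H), $(x,v/|v|)\in K$. As $d(t_M)|v|\ge D$, property \eqref{eq:K} provides $t\le t_M$ with $x+d(t)v\in\omega'$. At that time $\dist(X(t),\omega')\le\rho$, and $t\le\tau/2\le\tau-3\eta$.

\subsection{Low velocities}

Let $|v|\le M$, and assume that $X$ stays outside $B$ on $[0,t]$. By \eqref{eq:speed}, $|V|\le3\|W\|_\infty\ell^{-1}+C\ell^{-3/4}$. Using Lemma \ref{lem:W} and \eqref{eq:Wsmall}, we find that $y:=\theta(X)$ satisfies, on $[0,t]$,
\begin{align*}
\ddot y&=a\,W\cdot\nabla\theta+(u-\sigma V)\cdot\nabla\theta+D^2\theta(V,V)\\
&\ge\big(c-9\|D^2\theta\|_\infty\|W\|_\infty^2\big)\ell^{-2}-C\ell^{-7/4}
\ \ge\ \frac c2\,\ell^{-2}-C\ell^{-7/4}.
\end{align*}
We integrate twice. The contributions of $\dot y(0)$ and of $\ell^{-7/4}$ are bounded, so
\[
2\|\theta\|_\infty\ge y(t)-y(0)\ge\frac c2\log\frac{\tau}{\tau-t}-C.
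\]
Hence $\tau-t\ge\ell_0$ for some constant $\ell_0>0$. Choose $\eta>0$ with $3\eta<\min(\ell_0,\tau/2)$. Then $X$ must enter $B\subset\omega'$ during $[0,\tau-3\eta]$. This proves Proposition \ref{prop:hit}.\qed

\section{Fixed point argument}\label{sec:fix}

\subsection{Definition of the operator}

Let $\tau\in(0,1]$, to be fixed in Section \ref{sec:exist}. Let $\eta$ be given by Proposition \ref{prop:hit}, and set $I:=[0,\tau-\eta]$. The set
\[
\mathscr A:=\big\{u\in E;\ \|u(t)\|_\infty\le\ell^{-7/4},\ \|\nabla u(t)\|_\infty\le\ell^{-4}\ \text{ for all }t\in I\big\}
\]
is nonempty, closed, bounded and convex in $E:=\C^0(I;\C^1(\T^2;\R^2))$.

Choose $\chi\in\C_c^\infty(\omega;[0,1])$ equal to $1$ wherever $\dist(\cdot,\omega')\le2\rho$. Choose $\zeta\in\C^\infty(\R;[0,1])$ with $\zeta(0)=1$ and $\zeta=0$ on $[\min(\eta,\rho),\infty)$.

Given $u\in\mathscr A$, let $\Phi_t=(X,V)(t)$ be the flow associated with $U=aW+u$. Define $g$ on $I\times\T^2\times\R^2$ by
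\begin{equation}\label{eq:g}
\begin{gathered}
g(t,\Phi_t(z)):=e^{2\sigma t}\beta(t,z)f_0(z),\\
\beta(t,z):=\zeta\Big(\int_0^t\chi(X(s))\jap{V(s)}\ud s\Big),
\end{gathered}
\end{equation}
and set
\[
\mathcal V[u]:=\sigma\,\St j_g.
\]

\begin{lemma}\label{lem:g}
For $u\in\mathscr A$, the function $g$ is of class $\C^1$ and has the following properties.
\begin{enumerate}
\item[(a)] $g|_{t=0}=f_0$, $g=0$ for $t\ge\tau-2\eta$, and $\Lop_Ug=0$ for $x\notin\supp\chi$.
\item[(b)] The quantity $\jap v^{\gamma+2}|g|+\jap v^{\gamma+1}|\nabla_{x,v}g|+\jap v^\gamma|\partial_tg|$ is bounded, uniformly in $u$. The moments $m(t):=\iint g\ud x\ud v$ and $J(t):=\iint vg\ud x\ud v$ are of class $\C^1$.
\item[(c)] $\|j_g(t)\|_{L^1}\le C_0\ell^{-1}$ and $\|j_g(t)\|_{L^\infty}\le C_0\ell^{-3}$, where $C_0$ depends only on $f_0$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\C^1$ regularity and the initial value are clear from \eqref{eq:g}.

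(a) Let $f_0(z)\ne0$, and let $t_1\le\tau-3\eta$ be the time given by Proposition \ref{prop:hit}. Then $\chi=1$ within distance $\rho$ of $X(t_1)$. During $[t_1,t_1+\eta]$, the curve $X$ either stays in this ball or covers a length at least $\rho$ inside it. Since $\jap V\ge\max(1,|V|)$, the integral in \eqref{eq:g} increases by at least $\min(\eta,\rho)$. Thus $\beta(t,z)=0$ for $t\ge\tau-2\eta$. Next, \eqref{eq:along} gives
\begin{equation}\label{eq:Lg}
(\Lop_Ug)(t,\Phi_t(z))=e^{2\sigma t}\partial_t\beta(t,z)f_0(z),
\end{equation}
and $\partial_t\beta$ contains the factor $\chi(X(t))$.

(b) The bounds \eqref{eq:flow} are uniform on $\mathscr A$, and they give $|\partial_t\beta|+|\nabla_z\beta|\le C\jap v$. Together with \eqref{eq:decay} and \eqref{eq:Lg}, this yields
\[
|g|\le C\jap v^{-\gamma-2},\qquad|\nabla_{x,v}g|+|\Lop_Ug|\le C\jap v^{-\gamma-1}.
\]
The bound on $\partial_tg$ follows from the definition of $\Lop_U$. Changing variables by $\Phi_t$, we get $m=\int\beta f_0\ud z$ and $J=\int V\beta f_0\ud z$. The time derivatives of these integrands are continuous and $O(\jap v^{-\gamma})$, which is integrable since $\gamma>2$.

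(c) The same change of variables and \eqref{eq:speed} give
\[
\|j_g(t)\|_{L^1}\le\int\big(3|v|+7\ell^{-1}\big)|f_0|\ud z\le C_0\ell^{-1}.
\]
Now write $(x',v')=\Phi_t(x,v)$. We always have $|g(t,x',v')|\le9|f_0(x,v)|$. If $|v'|\ge14/\ell$, then $|v|\ge|v'|/6$ by \eqref{eq:speed}. Therefore
\[
|j_g(t,x')|\le C\int_{|v'|\le14/\ell}|v'|\ud v'+C\int_{\R^2}|v'|\jap{v'}^{-\gamma-2}\ud v'\le C_0\ell^{-3}.\qedhere
\]
\end{proof}

\subsection{Existence of a fixed point}\label{sec:exist}

By Lemma \ref{lem:g}(c),
\[
\|j_g(t)\|_{L^{4/3}}\le\|j_g(t)\|_{L^1}^{3/4}\|j_g(t)\|_{L^\infty}^{1/4}\le C_0\ell^{-3/2}.
\]
Then \eqref{eq:S} gives
\[
\|\mathcal V[u](t)\|_\infty\le C_1\ell^{-3/2},\qquad\|\nabla\mathcal V[u](t)\|_\infty\le C_1\ell^{-3},
\]
with $C_1$ independent of $\tau$, $\eta$ and $u$. We now fix
\[
\tau:=\min\big(1,\ T/2,\ C_1^{-4}\big).
\]
Since $\ell\le\tau$, we have $C_1\le\ell^{-1/4}$, and so $\mathcal V(\mathscr A)\subset\mathscr A$.

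By Lemma \ref{lem:g}(b), the functions $g$ are uniformly Lipschitz and uniformly $O(\jap v^{-\gamma-2})$. The currents $j_g$ are thus bounded and equicontinuous on $I\times\T^2$. By Ascoli's theorem and \eqref{eq:S}, $\mathcal V(\mathscr A)$ is relatively compact in $E$.

If $u_n\to u$ in $\mathscr A$, the flows and their inverses converge, so $g_n\to g$ pointwise. Then $j_{g_n}\to j_g$ pointwise by dominated convergence, and uniformly by equicontinuity. Hence $\mathcal V$ is continuous.

Schauder's theorem \cite[Corollary 11.2]{GT} states that a continuous map from a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point. We obtain $u\in\mathscr A$ with
\begin{equation}\label{eq:fixed}
u=\sigma\,\St j_g.
\end{equation}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
For given $f_0$ and $G$, system \eqref{eq:VS} has at most one solution in the class \eqref{eq:class}.
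\end{proposition}

\begin{proof}
Let $(f^1,U^1)$ and $(f^2,U^2)$ be two solutions. Put $h:=f^1-f^2$ and $N(t):=\sup_z\jap v^{\gamma+1}|h(t,z)|$, which is bounded. Since $\gamma>2$, \eqref{eq:S} gives
\[
\|(U^1-U^2)(t)\|_\infty\le C\|j_h(t)\|_\infty\le CN(t).
\]
Moreover $h|_{t=0}=0$ and $\Lop_{U^1}h=-(U^1-U^2)\cdot\nabla_vf^2$, with $\sigma=1$. By \eqref{eq:along}, \eqref{eq:flow} and \eqref{eq:class}, we get $N(t)\le C\int_0^tN(s)\ud s$. Gronwall's lemma gives $N=0$.
\end{proof}

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
We connect both data to the state $f_*:=m_0\,\mu(x)\mathcal M(v)$.

\smallskip
\emph{Step 1: from $f_0$ to $f_*$, for either sign $\sigma$.} Let $u$ and $g$ satisfy \eqref{eq:fixed}. Both vanish on $[\tau-2\eta,\tau-\eta]$, and we extend them by zero to $[0,T/2]$. Let $\tilde a$ be a smooth function equal to $a$ on $[0,\tau-2\eta]$ and to $0$ on $[\tau-\eta,T/2]$. With $m$ and $J$ as in Lemma \ref{lem:g}, set $U:=\tilde aW+u$ and
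\begin{equation}\label{eq:f}
f:=g+\mathcal M(v)\Big[\big(m_0-m(t)\big)\mu(x)-v\cdot\big(\sigma\tilde a(t)\Delta W(x)+J(t)\mu(x)\big)\Big].
\end{equation}
By Lemma \ref{lem:g}(b), $f$ satisfies \eqref{eq:class} on $[0,T/2]$, and $|\partial_tf|\le C\jap v^{-\gamma}$.

We have $\int\mathcal M=1$, $\int v\mathcal M=0$ and $\int v\otimes v\,\mathcal M=\mathrm{Id}$. Hence $\iint f(t)\ud x\ud v=m_0$ and, by \eqref{eq:fixed},
\[
\sigma j_f=\sigma(j_g-\mu J)-\tilde a\Delta W=-\Delta U+\nabla p
\]
for some pressure $p$. The field $U$ is divergence free and has zero mean.

Define $G:=\Lop_Uf$, which is continuous. We have altered $U$ only at times when $g=0$, so $\Lop_Ug$ still vanishes for $x\notin\omega$. The second term of \eqref{eq:f} is supported in a compact subset of $\omega$ in the variable $x$. Thus $G=1_\omega G$, and $(f,U)$ solves \eqref{eq:sigma}. The decay of $f$ and of its derivatives allows us to integrate the equation, which gives
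\[
\iint G\ud x\ud v=\frac{\mathrm d}{\mathrm dt}\iint f\ud x\ud v=0.
\]
At $t=0$ we have $\tilde a=0$, and $m=m_0$, $J=0$ by \eqref{eq:moments}. Hence $f|_{t=0}=f_0$. For $t\ge\tau-\eta$, and in particular near $t=T/2$, we have $(f,U)=(f_*,0)$.

\smallskip
\emph{Step 2: from $f_*$ to $f_1$.} The datum $f_1(x,-v)$ has mass $m_0$ and zero momentum. It satisfies \eqref{eq:decay}, and also (H) with the compact set $\{(x,-\xi);\ (x,\xi)\in K\}\subset\mathcal G$. Let $(f^-,U^-,G^-)$ be the solution that Step 1 associates with it for $\sigma=-1$. For $t\in[T/2,T]$, put
\begin{gather*}
f(t,x,v):=f^-(T-t,x,-v),\qquad U(t,x):=U^-(T-t,x),\\
G(t,x,v):=-G^-(T-t,x,-v).
\end{gather*}
This triple solves \eqref{eq:sigma} with $\sigma=1$, and $f|_{t=T}=f_1$. Since $f_*$ is even in $v$, we have $(f,U)=(f_*,0)$ near $t=T/2$.

On $[0,T/2]$ we use the solution of Step 1 for $f_0$ and $\sigma=1$. The two pieces coincide with the same stationary solution near $T/2$. Together they form a solution of \eqref{eq:VS} in the class \eqref{eq:class}, with a continuous control. It is unique by Proposition \ref{prop:unique}.
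\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

For data with unbounded velocities, the exact controllability of \eqref{eq:VS} depends on the geometry of $\omega$, and small data do not remove this dependence. We have not settled the limiting case of Remark \ref{rem:limit}. When a line avoids $\overline\omega$, it would also be interesting to describe all the pairs $(f_0,f_1)$ that can be connected. Hypothesis (H) is sufficient for this, but we do not claim that it is necessary.

Lemma \ref{lem:trap} relies on the constraint $\int U\ud x=0$. It does not apply to the Vlasov-Navier-Stokes setting of \cite{M2}, where the particles are deflected by a nonzero mean flow.

\appendix

\section{A holomorphic function without critical points}\label{app:hol}

R.~C.~Gunning and R.~Narasimhan \cite{GN} proved that every open Riemann surface carries a holomorphic function without critical points. The method is to cancel the periods of a nonvanishing form by an exponential factor; see also \cite{FO}. On the punctured square torus, symmetry leaves only one period to cancel, and the argument becomes elementary.

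\begin{proof}[Proof of Lemma \ref{lem:W}]
Identify $\T^2$ with $\mathbb C/\Lambda$, where $\Lambda:=\Z+i\Z$, and place the centre of $B$ at $0$. In this proof $z$ is a complex variable. The function
\[
q(z):=\sum_{n\in\Lambda}(z-n)^{-4}
\]
is holomorphic on $\mathbb C\setminus\Lambda$, periodic and nonconstant. It satisfies $q(iz)=q(z)$ and $q(\bar z)=\overline{q(z)}$. Hence $k(s):=q(s+i/2)$ is real and nonconstant for $s\in[0,1]$.

The entire function $F(w):=\int_0^1e^{wk(s)}\ud s$ satisfies $F(0)=1$ and $|F(w)|\le e^{C|w|}$. If it had no zero, Hadamard's factorisation theorem would give $F(w)=e^{\alpha w}$ for some $\alpha$. Then $F''(0)=F'(0)^2$, that is, $\int_0^1k^2=(\int_0^1k)^2$. This is impossible for a real nonconstant $k$. We may therefore fix $w$ with $F(w)=0$.

The function $e^{wq}$ is even and periodic, so all its residues vanish. It thus has a primitive $H$ on $\mathbb C\setminus\Lambda$. The difference $H(z+1)-H(z)$ is constant, and its value at $z=i/2$ is $F(w)=0$. The function $H(iz)-iH(z)$ has zero derivative, so
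\[
H(iz+i)-H(iz)=i\big(H(z+1)-H(z)\big)=0.
\]
Hence $H$ is holomorphic on $\T^2\setminus\{0\}$, and $H'=e^{wq}$ never vanishes.

Let $\varphi\in\C^\infty(\T^2;\R)$ vanish near $0$ and equal $1$ outside a compact subset of $B$. Set
\[
\theta:=\operatorname{Re}(\varphi H),\qquad W:=-\nabla^\perp\operatorname{Im}(\varphi H).
\]
Then $W$ is smooth, divergence free and has zero mean. Outside that compact set, the Cauchy-Riemann equations give $W=\nabla\theta$, $\Delta W=0$ and $W\cdot\nabla\theta=|H'|^2$. We take $c:=\min_{\T^2\setminus B}|H'|^2>0$.
\end{proof}

\section{The Stokes system}\label{app:Stokes}

Let $1<r<\infty$ and let $F\in L^r(\T^2;\R^2)$ have zero mean. The unique divergence-free, mean-zero solution of $-\Delta u+\nabla p=F$ is given by
\[
\hat u(n)=\frac1{4\pi^2|n|^2}\Big(\mathrm{Id}-\frac{n\otimes n}{|n|^2}\Big)\hat F(n),\qquad n\in\Z^2\setminus\{0\}.
\]
Its second derivatives are obtained from $F$ by sums of products of periodic Riesz transforms, which are bounded on $L^r(\T^2)$ \cite[Chapter VII]{SW}. Hence $\|u\|_{W^{2,r}}\le C_r\|F\|_{L^r}$. Taking $F=j-\mu\int j$ and using the embeddings $W^{2,4/3}(\T^2)\subset\C^0(\T^2)$ and $W^{2,4}(\T^2)\subset\C^1(\T^2)$, we obtain \eqref{eq:S}.

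\end{document}
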